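# Endpoint exponents distinguish the multiplier statistics of discrete and continuous turbulent cascade models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that multiplier distributions cannot tell a discrete multiplicative cascade from a continuous one. We determine the exact exponent of these distributions at $M=0$, for every real scale step $b>1$ and for continuous cascades. It is the smaller of two orders: the one at which moments of the dissipation diverge, and the one at which $\tau(s)+\tau(-s)$ reaches a number $h$ fixed by the implementation. We find $h=1$ for integer steps, a Mahler-measure formula for algebraic steps, and $h=\infty$ for transcendental steps and continuous cascades. Among models with finite scaling exponents, no cascade with integer step and $\tau(2)<1$ shares its centred multiplier distribution with any continuous cascade, however the latter is tuned.

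## I. Introduction

Random multiplicative cascades are the standard phenomenological description of intermittent energy dissipation in fully developed turbulence. Their scaling exponents say little about how they are built. The same exponents can come from binary splittings, from finer scale steps, or from a process that is continuous in scale. One therefore looks for observables that retain more of the construction.

Multipliers, the fractions of the dissipation in a parent interval that fall into a daughter interval, are natural candidates [1]. Their measured distributions are scale-independent but correlated across scales [2]. Both features appear in nonconservative cascades once all positions are sampled [3]. Jouault, Schmiegel and Greiner [4] simulated the scale steps $2$, $3$, $4$ and $2^{1/8}$, and concluded that multipliers do not reveal the implementation. Later work turned to logarithmic cumulants [5] and reproduced conditional multiplier distributions with a continuous log-normal process [6]. Molchan [7] proved, under mild conditions, that the law of a cascade on its own grid fixes the branching number up to powers. His argument uses masses of aligned cells, which the multipliers of a homogeneous record do not provide.

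Two other lines of work bear on the tails of multiplier distributions. The moments and tails of the total mass are understood for tree cascades [8,9] and for continuous cascades [10,11]. Moment bounds for ratios of masses are known in the continuous log-normal case [12]. Separately, two-point correlations of tree cascades show a phase transition, caused by nearby points that were separated at an early step [13]. For integer steps, the threshold found below is that transition at opposite moment orders. To our knowledge it has not been established for multipliers, and its counterpart for non-nested grids has not been determined.

Is the agreement reported in Ref. [4] exact, and if not, which implementations can be told apart? We show that it fails at the endpoints of the distribution, and we classify the scale steps that the endpoint exponents detect. For log-normal weights with $\tau(2)=1/4$, the lower exponent is $2$ for a binary cascade, $4\sqrt2$ for the step $2^{1/8}$, and $8$ for a continuous cascade.

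Section II defines the models and controls the small scales. Section III treats discrete cascades with arbitrary step, and Sect. IV treats continuous cascades. Section V gives a test that does not require knowledge of the generator. Conclusions follow in Sect. VI.

## II. Cascade models and endpoint observables

### A. Implementation

We take the parent interval as the unit of length and place it at $W=[0,1]$. Fix a scale step $b>1$, called $\lambda'$ in Ref. [4], and put $l_j=l_0b^j$ with $1/b<l_0\le1$. The levels $j\ge1$ have $l_j>1$ and are called *large*. The dissipation field is a product of positive weight fields $Q_j$, $-K<j\le n$. The integral scale, in these units, is $L\asymp b^n$.

In the *discrete* model, $Q_j$ is constant on each cell $[l_j(k+\theta_j),\,l_j(k+1+\theta_j))$, $k\in\mathbb Z$. Given the phases $\theta_j$, all cell values are independent copies of a non-constant weight $q>0$ with $\langle q\rangle=1$.

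As in Ref. [4], all grids start from a common origin. A parent interval at distance $x$ from that origin sees $\theta_j=-x/l_j \pmod 1$. Averaging over $0\le x\le X$ and letting $X\to\infty$ gives, for finitely supported integer vectors $v$,

$$
\Big\langle e^{2\pi i\sum_j v_j\theta_j}\Big\rangle=
\begin{cases}1,&\sum_jv_jb^{-j}=0,\\0,&\text{otherwise.}\end{cases}\tag{1}
$$

At finite cutoffs the law of the masses depends continuously on the phases. Sampling over positions therefore amounts to drawing the phases from (1).

Equation (1) shows that each phase is uniform, and that every integer relation among the $b^{-j}$ holds modulo one among the $\theta_j$. It also shows that the joint law is unchanged when the origin is moved, or when all phases are multiplied by one nonzero integer.

In the *continuous* model [10], $\Lambda$ is a non-deterministic, independently scattered, infinitely divisible random measure on pairs $(y,\ell)$. Its control measure is $dy\,d\ell/\ell^2$, and $\langle e^{s\Lambda(A)}\rangle=e^{\tau(s)|A|}$ with $\tau(1)=0$. We set

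$$
Q_j(x)=\exp\Lambda\{(y,\ell):|y-x|\le\ell/2,\ l_{j-1}<\ell\le l_j\}.\tag{2}
$$

Here $b=2$ and $l_0=1$ only serve to slice the scales, and there are no phases.

In both models

$$
\langle Q_j(x)^s\rangle=b^{\tau(s)},\tag{3}
$$

which defines $\tau$ in the discrete case. The value $+\infty$ is allowed. We write $\langle\cdot\rangle_\theta$ for averages at fixed phases. At fixed phases the levels are independent, and the restrictions of $Q_j$ to sets more than $l_j$ apart are independent.

We assume throughout that $\tau(s)<s-1$ for some $s>1$, and define

$$
\nu_c=\sup\{s>1:\tau(s)<s-1\},\qquad
\chi(s)=\tau(s)+\tau(-s),\qquad G(s)=b^{\chi(s)}.\tag{4}
$$

By convexity, $\tau(s)<s-1$ for $1<s<\nu_c$ and $\tau(s)>s-1$ for $s>\nu_c$. The function $\chi$ vanishes at zero and is strictly increasing for $s\ge0$ wherever it is finite.

### B. Observables

Let $\mu$ be the measure whose density is the dissipation field. For a daughter interval $J\subset W$ with $0<|J|<1$, the multiplier is

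$$
M=\mu(J)/\mu(W).\tag{5}
$$

This covers every base and shift parameter of Ref. [4].

Unless stated otherwise we take the fix-point limit $K,n\to\infty$. Lemma 2 below justifies $K\to\infty$. For $n\to\infty$, divide each large $Q_j$ by $Q_j(0)$, which leaves $M$ unchanged. In the discrete model only finitely many factors then differ from one on $W$, because $\sum_{j\ge1}1/l_j<\infty$. In the continuous model their product converges to the exponential of a Lévy process.

The *endpoint exponents* are

$$
\sigma_0=\sup\{s\ge0:\langle M^{-s}\rangle<\infty\},\qquad
\sigma_1=\sup\{s\ge0:\langle(1-M)^{-s}\rangle<\infty\}.\tag{6}
$$

Equivalently, $\sigma_0=\liminf_{\epsilon\to0}\ln P(M<\epsilon)/\ln\epsilon$. For a Beta distribution, $\sigma_0$ and $\sigma_1$ are its two parameters.

### C. Small-scale resummation

The following estimates adapt standard arguments [8,9,11] to grids that need not be nested. Positive constants $c,C$ may depend on the model, the moment order and fixed intervals. They never depend on the phases.

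**Lemma 1.** Let $\Pi=Q_{j+1}\cdots Q_{j+k}$ with $k\ge1$, and let $s$ be real with $\tau(s)<\infty$. For an interval $B$, uniformly in $j$ and $k$,

$$
\big\langle\sup\nolimits_B\Pi^s\big\rangle_\theta\le C_\beta\,k\,b^{k\tau(s)}\qquad\text{if }|B|\le\beta l_j,\tag{7}
$$

$$
\Big\langle\Big(\int_B\Pi\Big)^s\Big\rangle_\theta\ge c\,k^{-s}l_j^s\,b^{k\tau(s)}\qquad\text{if }|B|=l_j,\ s>0.\tag{8}
$$

*Proof.* By covering, it suffices to treat $B=[0,l_j]$.

In the discrete model each level has at most one boundary in $B$. Thus $\Pi$ is constant on at most $k+1$ pieces, and each value is a product of $k$ independent weights. Summing over the pieces gives (7). Keeping only the longest piece gives (8).

In the continuous model, split the cone of $x$ into the part common to all of $B$ and two disjoint side strips. Then

$$
\ln\Pi(x)=\Lambda_0+Y(x)+Y'(l_j-x)
$$

with independent terms. The Lévy processes $Y,Y'$ each use control measure $t\le1$, and $\Lambda_0$ uses $k\ln b-t$. Doob's $L^2$ inequality, applied to the normalised martingale built from $e^{sY/2}$, bounds $\langle\sup e^{sY}\rangle$. Also $\langle\inf e^{sY}\rangle\ge c$. Both claims follow. ∎

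Let $\mu_j$ be the measure generated by the levels $\le j$ alone.

**Lemma 2.** Fix $j$ and an interval $B$. The following hold uniformly over all phase sequences.

- (a) The limit $K\to\infty$ exists, $\langle\mu_j(B)\rangle_\theta=|B|$, and $\langle\mu_j(B)^s\rangle_\theta\le C$ for $0<s<\nu_c$.
- (b) If $s>\nu_c$ and $\tau(s)<\infty$, then $\langle\mu_j(B)^s\rangle_\theta=\infty$.
- (c) Almost surely $\mu_j(B)>0$. If $s>0$ and $\tau(-s)<\infty$, then $\langle\mu_j(B)^{-s}\rangle_\theta\le C$.

*Proof.* Rescale so that $j=0$ and $l_0=1$. Put $\Pi_k=Q_{-k+1}\cdots Q_0$.

(a) Let $m(s)$ be the supremum of $\langle\mu_0(B)^s\rangle_\theta$ over unit intervals, phases and finite cutoffs $K\ge0$. Jensen's inequality gives $m(s)\le1$ for $0<s\le1$. For $s>1$,

$$
\langle\mu_0(B)^s\rangle_\theta=\int_B\langle\Pi_K(x)\,\mu_0(B)^{s-1}\rangle_\theta\,dx .
$$

Split $B$ into the shells $A_k=\{y\in B:l_{-k}<|y-x|\le l_{-k+1}\}$, $1\le k\le K$, and the remaining core.

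Bound $\Pi_k$, both at $x$ and on $A_k$, by its supremum over $|y-x|\le l_{-k+1}$. The levels $\le-k$ at $x$ have mean one and are independent of their values on $A_k$. Hence (7) gives

$$
\langle\Pi_K(x)\,\mu_0(A_k)^{s-1}\rangle_\theta\le C\,k\,b^{k[\tau(s)-s+1]}\,m(s-1).
$$

The core obeys the same bound with $k=K$.

For $s<\nu_c$ these terms decay exponentially. We sum them by subadditivity if $s\le2$, and by Minkowski's inequality under the probability $\Pi_K(x)\,dP$ if $s>2$. Induction on $\lceil s\rceil$ gives $m(s)<\infty$. The martingale in $K$ therefore converges almost surely and in $L^s$ for $1<s<\nu_c$.

(b) The interval $B$ contains at least $cb^k$ disjoint intervals of length $l_{-k}$. Superadditivity of $t^s$, conditional Jensen and (8) give

$$
\langle\mu_0(B)^s\rangle_\theta\ge ck^{-s}b^{k[\tau(s)-s+1]},
$$

which diverges as $k\to\infty$.

(c) Given $r$, choose $k$ so that $B$ contains $r$ intervals of length $l_{-k}$, mutually more than $l_{-k}$ apart. Then

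$$
\mu_0(B)\ge A\,(Z_1+\dots+Z_r),\qquad A=l_{-k}\inf\nolimits_B\Pi_k>0.\tag{9}
$$

All variables on the right are independent. Each $Z_i$ is the mass of a unit interval for some phase sequence.

Let $F(\epsilon)$ be the supremum over phases of the probability that such a mass is at most $\epsilon$. By (a) and the Paley–Zygmund inequality, $F(1/2)<1$. With $r=2$, (9) gives $F(0)\le F(0)^2$. Thus $F(0)=0$, which proves positivity.

If $\tau(-s)<\infty$, then (7) bounds $\langle A^{-s}\rangle_\theta$, so

$$
F(\epsilon^2)\le C\epsilon^s+F(\epsilon)^2.
$$

This first forces $F(0+)=0$. Next choose $C'$ with $C'^2\ge C+C'$. The function $u(\epsilon)=F(\epsilon)+C'\epsilon^{s/2}$ satisfies $u(\epsilon^2)\le u(\epsilon)^2$. Iterating from a point where $u<1$ gives $F(\epsilon)\le C\epsilon^\kappa$ for some $\kappa>0$.

Finally take $r>s/\kappa$ in (9). The arithmetic–geometric mean inequality gives

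$$
\langle\mu_0(B)^{-s}\rangle_\theta\le\langle A^{-s}\rangle_\theta\prod_i\langle Z_i^{-s/r}\rangle_\theta\le C.\qquad∎
$$

The effect of the remaining levels is measured by

$$
\Omega_j=\sup_{x,y\in W}\ \prod_{i>j}\frac{Q_i(x)}{Q_i(y)} .
$$

For lower bounds we fix an interval $I\subset W$ at positive distance from $J$, and an interval $U$ inside the gap between them. We place $I$ to the right of $J$; the other case is the mirror image.

**Lemma 3.**

- (a) There is a $j\le0$ such that $\langle M^{-s}\rangle_\theta\le C\langle\Omega_j^s\rangle_\theta$ whenever $0<s<\nu_c$ and $\chi(s)<\infty$. The constant does not depend on $n$.
- (b) If $s>\nu_c$, or if $s>0$ and $\chi(s)=\infty$, then $\langle M^{-s}\rangle=\infty$.

*Proof.* (a) Let $J'$ be the middle third of $J$, and choose $l_j<|J|/3$. Then

$$
M^{-1}-1\le\Omega_j\,\mu_j(W\setminus J)\,\mu_j(J')^{-1}.
$$

The three factors are independent at fixed phases, so Lemma 2 applies.

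(b) We use $M^{-1}\ge\mu(I)/\mu(J)$. Suppose first that $\chi(s)=\infty$.

In the discrete model, level $1$ has a boundary in $U$ with positive probability. The ratio then contains an independent factor $q'/q$, whose $s$th moment is $G(s)=\infty$. In the continuous model, consider the points with $\ell>1$ whose interval $[y-\ell/2,y+\ell/2]$ has an end in $U$. They contribute an independent factor with $s$th moment $e^{|U|\chi(s)}=\infty$.

Now let $s>\nu_c$ with $\chi(s)<\infty$. Choose $l_j$ below the distance between $I$ and $J$. Then

$$
M^{-1}\ge\Omega_j^{-1}\,\mu_j(I)\,\mu_j(J)^{-1}.\tag{10}
$$

At fixed phases the factors are independent and positive. The second has infinite $s$th moment by Lemma 2(b). ∎

If the cascade stops at a fixed dissipation scale, so that $K<\infty$, then (7) bounds the small-scale moments directly. All results below then hold with $\nu_c$ replaced by $\infty$.

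## III. Multiplier statistics of discrete multiplicative cascade models

### A. Coincidences of cell boundaries

Let $N$ be the number of large levels with a cell boundary in $W$. Each such level puts independent weights on the two sides of its boundary. The tail of $N$ thus controls how uneven the parent interval can become, and this tail depends on the arithmetic of $b$.

Suppose $b$ is algebraic. Let $f(z)=\sum_{k=0}^Da_kz^k$ be its minimal polynomial, with coprime integer coefficients and roots $b_1,\dots,b_D$. Define

$$
H=\exp\int_0^1\ln|f(be^{2\pi it})|\,dt=|a_D|\prod_{r=1}^D\max(b,|b_r|),\qquad h=\frac{\ln H}{\ln b}.\tag{11}
$$

The two expressions agree by Jensen's formula, and $H$ is the Mahler measure of $f(bz)$. The ordinary Mahler measure of $f$ is known to give the entropy of the shift on the phases (1) [14]. For transcendental $b$ we put $H=h=\infty$.

**Lemma 4.** For every $b>1$,

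$$
\limsup_{n\to\infty}\frac1n\ln P(N\ge n)\le-\ln H.\tag{12}
$$

For algebraic $b$, let $E_n$ be the event that all levels $1,\dots,n$ have a boundary in a given interval $U\subset W$. Then $P(E_n)\ge cH^{-n}$.

*Proof.* For transcendental $b$, Eq. (1) makes the phases independent. Then $\langle t^N\rangle\le\exp[(t-1)\sum_{j\ge1}1/l_j]$ for every $t>1$, which gives (12). Assume from now on that $b$ is algebraic.

*Step 1: a prescribed set of levels.* Fix $\gamma>0$, put $w_j=\gamma b^j$, and define

$$
\phi_j(\theta)=\sum_{k\in\mathbb Z}e^{-\pi w_j^2(\theta+k)^2}
=\frac1{w_j}\sum_{v\in\mathbb Z}e^{-\pi v^2/w_j^2}e^{2\pi iv\theta}.
$$

We claim that, for every finite set $T$ of levels,

$$
\Big\langle\prod_{j\in T}\phi_j(\theta_j)\Big\rangle\le\prod_{j\in T}\Big(\frac1H+\frac1{w_j}\Big).\tag{13}
$$

Let $\mathcal L$ be the lattice of integer vectors supported on $T$ with $\sum v_ib^{-i}=0$. Put $|v|^2=\sum v_i^2/w_i^2$ and $\rho(\mathcal L)=\sum_{v\in\mathcal L}e^{-\pi|v|^2}$. By (1), the left side of (13) equals $\rho(\mathcal L)\prod_{j\in T}w_j^{-1}$.

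Let $j=\max T$, and let $\mathcal L'$ be the sublattice with $v_j=0$. Either $\mathcal L=\mathcal L'$, or $\mathcal L=\mathcal L'+\mathbb Zv$ for some $v$ with $v_j\ne0$.

In the second case, take any $u\in v+\operatorname{span}_{\mathbb R}\mathcal L'$ and form the polynomial $u(z)=\sum_iu_iz^{j-i}$. By Gauss's lemma, each lattice vector gives $f$ times an integer polynomial. That polynomial vanishes at zero for vectors of $\mathcal L'$, but not for $v$. Hence $u=fg$, where $g$ is a real polynomial and $g(0)$ is a nonzero integer. Parseval's identity, the inequality of means and Jensen's formula give

$$
w_j|u|=\Big(\int_0^1|u(be^{2\pi it})|^2dt\Big)^{1/2}
\ge\exp\int_0^1\ln|u(be^{2\pi it})|\,dt\ge H|g(0)|\ge H.
$$

So $v$ lies at distance at least $H/w_j$ from the span of $\mathcal L'$.

By Poisson summation, translating a lattice within its span cannot increase its Gaussian sum [15]. Therefore

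$$
\rho(\mathcal L)\le\rho(\mathcal L')\sum_{k\in\mathbb Z}e^{-\pi k^2H^2/w_j^2}\le\rho(\mathcal L')\,(1+w_j/H).
$$

Induction on $|T|$ proves (13).

*Step 2: few sets need to be considered.* The probability that some level beyond $hn$ has a boundary in $W$ is at most $Cb^{-hn}=CH^{-n}$. Cover the large levels up to $hn$ by $p=\lceil hn/k\rceil$ blocks of $k$ consecutive levels, with $k$ fixed.

In a block, let $S$ be the set of levels with a boundary in $W$. Let $\bar S\supset S$ consist of the levels $i$ of that block for which $b^{-i}$ is a rational combination of the $b^{-j}$, $j\in S$. Since $\mathbb Q(b)$ has dimension $D$, the set $\bar S$ is determined by at most $D$ levels. It therefore takes at most $(k+1)^D$ values.

Up to a shift of indices there are only finitely many pairs $(S,i)$. Hence one integer $R=R(k)\ge1$ gives

$$
Rb^{-i}=\sum_{j\in S}r_jb^{-j}\qquad(i\in\bar S),
$$

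with integers $r_j$ bounded in terms of $k$.

Write $\|\cdot\|$ for the distance to the nearest integer. For $j\in S$ we have $\|\theta_j\|\le1/l_j$. It follows that $\|R\theta_i\|\le C_kb^{-i}$ for all $i\in\bar S$. Given $\delta>0$, choose $\gamma=\delta/C_k$. Then $\phi_i(R\theta_i)\ge e^{-\pi\delta^2}$ for these $i$.

Suppose $N\ge n$ and no level beyond the blocks contributes. The union of the sets $\bar S$ then has at least $n$ elements. Its first $n$ elements form a set $T$ with at most $(k+1)^{Dp}$ possible values. Since $R\theta$ has the same law as $\theta$, Markov's inequality and (13) yield

$$
P(N\ge n)\le CH^{-n}+(k+1)^{Dp}\,e^{\pi\delta^2n}\,H^{-n}\prod_{j\ge1}(1+H/w_j).
$$

The infinite product converges and does not depend on $n$. The upper limit in (12) is thus at most

$$
-\ln H+\pi\delta^2+\frac{hD\ln(k+1)}{k}.
$$

Letting $k\to\infty$ and $\delta\to0$ proves (12).

*Step 3: the lower bound.* Move the origin to the centre of $U$ and put $\delta=|U|/2$. It suffices that $\|\theta_j\|\le\delta b^{-j}$ for $1\le j\le n$.

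By (1) and Gauss's lemma, $(\theta_1,\dots,\theta_n)$ has the Haar distribution on the group of solutions of

$$
\sum_{k=0}^Da_k\theta_{j-k}=0\pmod1,\qquad D<j\le n.
$$

Thus the first $D$ phases are independent and uniform. Each later phase is chosen uniformly among $|a_0|$ solutions.

The real solutions of this recurrence are $\theta_j=\sum_rc_rb_r^{-j}$, with conjugate coefficients for conjugate roots. They satisfy the required bounds if

$$
|c_r|\le(\delta/D)\min(1,|b_r|/b)^n\qquad\text{for all }r.
$$

The roots are distinct and nonzero. The corresponding initial values therefore fill a set of volume $c\prod_r\min(1,|b_r|/b)^n$ in the $D$-torus. The later phases follow the real solution with probability $|a_0|^{D-n}$. Since $|a_0|=|a_D|\prod_r|b_r|$, the product of these two factors is a constant times $H^{-n}$. ∎

### B. The lower endpoint for an arbitrary scale step

Define the *grid order*

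$$
\nu_g=\sup\{s\ge0:\tau(s)+\tau(-s)<h\}.\tag{14}
$$

**Theorem 1.** Consider a discrete cascade with any step $b>1$ and any daughter interval.

(i) The lower endpoint exponent is

$$
\sigma_0=\min(\nu_c,\nu_g).\tag{15}
$$

(ii) At finite integral scale, for $0<s<\nu_c$ with $\chi(s)<\infty$,

$$
\lim_{L\to\infty}\frac{\ln\langle M^{-s}\rangle}{\ln L}=\max\{0,\ \tau(s)+\tau(-s)-h\}.\tag{16}
$$

(iii) If $\nu_g<\nu_c$ and $\chi$ is finite near $\nu_g$, then $P(M<\epsilon)=\epsilon^{\nu_g+o(1)}$ as $\epsilon\to0$.

*Proof. Upper bounds on moments.* Let $j$ be as in Lemma 3(a). The levels above $j$ cut $W$ into at most $N+C$ pieces.

For two fixed points $x,y$, a level contributes a factor $G(s)\ge1$ to the $s$th moment of $\prod_iQ_i(x)/Q_i(y)$ if it separates them. Otherwise it contributes one. At most $N+|j|$ levels separate them. Summing over pairs of pieces gives

$$
\langle M^{-s}\rangle_\theta\le C\,(N+1)^2\,G(s)^N.\tag{17}
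$$

By (12), the mean of the right side is finite when $G(s)<H$. Hence $\sigma_0\ge\min(\nu_c,\nu_g)$.

With only $n$ large levels, (17) gives

$$
\langle M^{-s}\rangle\le C\sum_{k\le n}(k+1)^2G(s)^kP(N\ge k)\le e^{o(n)}\max\{1,G(s)/H\}^n.
$$

This is the upper bound in (16).

*Lower bounds on moments.* In view of Lemma 3(b) and $M\le1$, only the case $H<G(s)<\infty$ remains. Fix $\delta>0$. By Lemma 4, the event $E_n\cap\{N\le(1+\delta)n\}$ has probability at least $cH^{-n}$ for large $n$.

On this event, levels $1,\dots,n$ multiply $\mu(I)/\mu(J)$ by $e^{S_n}$, where $S_n$ is a sum of $n$ independent copies of $\ln(q'/q)$.

At most $\delta n$ further large levels have a boundary in $W$. With conditional probability at least $2^{-\delta n}$, each of them has its right weight at least as large as its left weight. Their product is then nondecreasing on $W$, so

$$
M^{-1}\ge e^{S_n}\,\mu_0(I)/\mu_0(J).\tag{18}
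$$

The last ratio exceeds a fixed positive constant with probability bounded below, uniformly in the phases. This follows from Lemma 2(a), using Paley–Zygmund for the numerator and Markov for the denominator.

The three groups of levels are independent at fixed phases. Consequently

$$
\langle M^{-s}\rangle\ge c\,2^{-\delta n}\,[G(s)/H]^n.
$$

For small $\delta$ this diverges with $n$, which proves (i). If $n$ is the top level, the factor $2^{-\delta n}$ is absent, which completes (ii).

*The power law.* Under the hypotheses of (iii), $G(\nu_g)=H$. Put $\alpha=(\ln G)'(\nu_g)>0$. Cramér's theorem gives

$$
P(S_n\ge n\alpha)=H^ne^{-n\alpha\nu_g+o(n)}.
$$

The argument leading to (18) then yields

$$
P(M^{-1}\ge ce^{n\alpha})\ge2^{-\delta n}e^{-n\alpha\nu_g+o(n)}.
$$

Since $\delta$ is arbitrary, $P(M<\epsilon)\ge\epsilon^{\nu_g+o(1)}$. Markov's inequality and (i) give the reverse bound. ∎

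### C. Integer, fractional and quasi-continuous steps

Equation (11) gives $h\ge D$, with equality exactly when $b$ is an algebraic integer with no conjugate of larger modulus. In particular:

- $h=1$ exactly for integer steps;
- $h=d$ for $b=2^{1/d}$, so that $h$ counts the scale densification;
- for a reduced fraction $b$, $H$ is its numerator.

For log-normal weights, $\tau(s)=\tau(2)\,s(s-1)/2$. Hence

$$
\sigma_0=\min\Big\{\frac2{\tau(2)},\ \sqrt{\frac h{\tau(2)}}\Big\}.\tag{19}
$$

With $\tau(2)=1/4$, the same scaling exponents give the following endpoint exponents.

| step $b$ | $2,3,4$ | $(1+\sqrt5)/2$ | $3/2$ | $2^{1/8}$ | transcendental |
|---|---|---|---|---|---|
| $h$ | $1$ | $2$ | $\ln3/\ln(3/2)$ | $8$ | $\infty$ |
| $\sigma_0$ | $2$ | $2.83$ | $3.29$ | $5.66$ | $8$ |

The binomial weights of Ref. [4] take the values $1-\alpha_1$ and $1+\alpha_2$. For them, $G(\nu_g)=H$ becomes

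$$
\cosh\Big(\nu_g\ln\frac{1+\alpha_2}{1-\alpha_1}\Big)=1+(H-1)\frac{(\alpha_1+\alpha_2)^2}{2\alpha_1\alpha_2}.\tag{20}
$$

The binary parameters $(\alpha_1,\alpha_2)=(0.3,0.65)$ give $\sigma_0\approx2.18$, with $\nu_c=\infty$. The quasi-continuous parameters $(0.1,0.22)$ at $b=2^{1/8}$ give $\sigma_0\approx6.15$, with $\nu_c>8$. The two models whose histograms nearly coincide in Ref. [4] thus have very different fix-point tails.

This does not conflict with those simulations. Their binary histograms were taken at one eighth of the integral scale, where only two cell lengths exceed the parent interval. The power law needs many large levels, as (16) shows.

## IV. Multiplier statistics of continuous multiplicative cascade models

A continuous cascade has no mechanism that aligns boundaries from many scales. It obeys the formulas above with $h=\infty$, for which $\nu_g=\sup\{s\ge0:\chi(s)<\infty\}$.

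**Theorem 2.** For a continuous cascade and any daughter interval, $\sigma_0=\min(\nu_c,\nu_g)$ with $h=\infty$. For $0<s<\sigma_0$, the moment $\langle M^{-s}\rangle$ is bounded uniformly in $L$.

*Proof.* By Lemma 3, it suffices to bound $\langle\Omega_j^s\rangle$ uniformly in $L$ when $\chi(s)<\infty$.

A point $(y,\ell)$ with $\ell>l_j$ affects $\Omega_j$ only if its interval has an end in $W$. These points form a set of control measure at most $2/l_j$. Split $\Lambda$ into two independent parts: the jumps $u$ with $|u|>1$, and the remainder.

The first part contributes to $\ln\Omega_j$ at most the compound Poisson sum of $|u|$ over this set. Finiteness of $\tau(s)$ and $\tau(-s)$ is equivalent to integrability of $e^{s|u|}$ over $|u|>1$ against the Lévy measure [16]. The sum therefore has a finite exponential moment of order $s$.

For the remainder, cut $W$ into finitely many intervals of length at most $l_j$. On each, the increments of the logarithmic field form a Lévy process with bounded jumps, as in Lemma 1. By Doob's inequality its oscillation has all exponential moments, uniformly in $L$. Hölder's inequality combines the intervals, and independence combines the two parts. ∎

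For log-normal weights, $\sigma_0=2/\tau(2)$.

The log-Poisson model [17] has $\tau(s)=2s/3-2[1-(2/3)^s]$ and $\nu_c=\infty$. Its continuous implementation therefore has all negative multiplier moments. Every integer-step implementation has $\sigma_0=\ln2/\ln(3/2)\approx1.71$.

The log-stable weights of Ref. [4] with index below two have no negative moments. For them $\sigma_0=0$ in every implementation, in line with the excess weight near the endpoints observed there.

## V. No continuous substitute for a grid

So far we have compared models with given scaling exponents. One might still hope to imitate a discrete cascade by retuning the generator of a continuous one. The second endpoint rules this out.

In this section $\tau$ is finite on the whole real line. The daughter $J$ lies in the interior of $W$, as it does for centred multipliers.

**Theorem 3.** In every implementation,

$$
\min(\nu_c,2\nu_g)\le\sigma_1\le\nu_c.\tag{21}
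$$

For integer steps, $\sigma_1=\nu_c$. For continuous cascades and transcendental steps, $\sigma_0=\sigma_1=\nu_c$.

*Proof.* Let $J_1,J_2$ be the left and right components of $W\setminus J$.

For the upper bound, use $(1-M)^{-1}\ge\mu(J')/\mu(J_1\cup J_2)$, where $J'$ is the middle third of $J$. The argument at (10) gives divergence for $s>\nu_c$.

If $h=\infty$, then $\nu_g=\infty$. Since $1-M$ is at least the multiplier of $J_1$, Theorems 1 and 2 give $\sigma_1\ge\nu_c=\sigma_0$.

Now let $b$ be algebraic. Let $\Phi$ be the product of the large levels, and put

$$
V=\frac{\mu_0(J)}{\mu_0(J_1)}+\frac{\mu_0(J)}{\mu_0(J_2)}.
$$

Equation (17), applied to $J_1$ and $J_2$ with no large levels, gives $\langle V^s\rangle_\theta\le C$ for $0<s<\nu_c$. The arithmetic–geometric mean inequality gives

$$
\frac M{1-M}\le V\,\Omega^*,\qquad
\Omega^*=\sup_{y_1\in J_1,\ x\in J,\ y_2\in J_2}\frac{\Phi(x)}{\sqrt{\Phi(y_1)\Phi(y_2)}}.
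$$

A large level has at most one boundary in $W$. For fixed $y_1,x,y_2$ it therefore contributes either $1$ or $(q'/q)^{\pm1/2}$. Summing over triples of pieces,

$$
\langle(\Omega^*)^s\rangle_\theta\le(N+1)^3G(s/2)^N.
$$

By (12), this has finite mean for $s<2\nu_g$. Since $V$ and $\Omega^*$ are independent at fixed phases, (21) follows.

For integer $b$ the grids are nested, so $\Phi$ has at most one jump in $W$. Every value of $\Phi$ on $J$ is then its value on all of $J_1$ or on all of $J_2$. Hence $M/(1-M)\le V$, and $\sigma_1=\nu_c$. ∎

**Corollary.** A discrete cascade with $\nu_g<\nu_c$ has $\sigma_0<\sigma_1$. Its centred multiplier distribution differs from that of every continuous cascade with finite $\tau$. This applies to every integer step with $\tau(2)<1$. If instead $\nu_g\ge\nu_c$, both endpoint exponents equal the continuous value $\nu_c$.

*Proof.* Finiteness of $\tau$ implies $\nu_g>0$. The claims then follow from (15) and Theorem 3, once we check that $\nu_g<\nu_c$ for integer steps with $\tau(2)<1$.

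If $\nu_c=\infty$, this holds because $\chi(s)\to\infty$ for non-constant weights. Otherwise $\nu_c>2$ and $\tau(-\nu_c)>0$. Thus $\chi(\nu_c)>\tau(\nu_c)=\nu_c-1>1=h$. ∎

When $\nu_c$ is finite, the endpoint exponents detect exactly the steps with $h<\chi(\nu_c)$. Only finitely many of these lie in any bounded interval. Indeed, $D\le h$, and $H=b^h$ bounds the Mahler measure of $f$, so the degree and coefficients of $f$ are bounded. At a fixed dissipation scale, $\nu_c$ is replaced by infinity and every algebraic step is detected.

## VI. Conclusions

The indistinguishability reported in Ref. [4] is an approximation to the central part of the multiplier distribution. At the endpoints, a single unconditional distribution reveals the implementation whenever $\nu_g<\nu_c$. The cause is the rare alignment of cell boundaries from many large scales. Its probability has the exact exponential rate $\ln H$, and small-scale resummation cannot remove its effect.

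For models with finite scaling exponents, this gives two signatures. Negative multiplier moments of order between $\nu_g$ and $\nu_c$ grow with the integral scale according to (16), whereas they stay bounded in a continuous cascade. Centred multipliers also have unequal endpoint exponents when the grid is detected, and equal ones in a continuous cascade. The second test needs no knowledge of the generator.

Some questions remain open. When $\nu_g\ge\nu_c$ we have shown equality of the endpoint exponents only, and the full distributions may still differ. We have not addressed the skewness criterion of Ref. [4] for conditional distributions. Whether experimental records resolve the endpoints well enough for these tests has to be decided from data.
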